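# Local extrema of fractal diffusion coefficients: an Einstein law for the critical orbit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klages [Phys. Rev. E **66**, 018201 (2002)] argued that the piecewise linear map of Rajagopalan and Sabir has a fractal diffusion coefficient $D$ as a function of its height, and associated local extrema of such curves with integer and half-integer heights. We determine the dynamics at every local extremum for a class of continuous maps with slopes larger than 3, which includes this map and the zigzag map. Maxima and minima are dense, but none occurs at a Markov parameter. At each of them the orbit of the turning point obeys the Einstein law $|y_n|=\sqrt{2Dn}+O(1)$. Up to time $N$ it consists of about $\sqrt N$ laminar phases near periodic orbits of bounded period. It follows that the extrema, and even all heights at which a smooth curve touches the graph from one side, form a set of Hausdorff dimension zero.

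---

Periodically continued maps of the line have served as models of deterministic diffusion since the early 1980s. For maps of Bernoulli type the diffusion coefficient is given by a random walk formula [1]. Rajagopalan and Sabir [2] obtained this formula for a map with variable slopes and integer height $h$, and left fractional heights open. Klages [3] replied that the result must be a fractal function of $h$, as it is for maps with uniform slope [4,5].

We extend the map to real heights as follows. Fix positive numbers $w_j=w_{-j}$ with $w_0=1$, and put $w(y)=w_{\lfloor y\rfloor}$ and $W(y)=\int_0^yw$. For $h>0$ let

$$v=1+h,\qquad m=4W(v)-1,\qquad c=\frac{m+1}{4m}\in\left(\tfrac14,\tfrac13\right).$$

Define $M=M_h$ by $M(x+1)=M(x)+1$ and

$$W(M(x))=\begin{cases}mx,&0\le x\le c,\\ \frac12-m(x-\frac12),&c\le x\le1-c,\\ 1+m(x-1),&1-c\le x\le1.\end{cases}\tag{1}$$

This map is continuous and odd, and it fixes every point of $\frac12\mathbb Z$. Its turning points form the set $\mathcal C=\mathbb Z\pm c$. Where a particle jumps by $j$ cells, the slope is $\pm m_j=\pm m/w_j$. For $w_j=r^{-|j|}$ and integer $h$ we recover the map of Ref. [2]. For $w_j=1$ we obtain the zigzag map with slope $4h+3$ of Ref. [5]. The diffusion coefficient is

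$$D(h)=\lim_{n\to\infty}\frac1{2n}\int_0^1(M^nx-x)^2\,dx .$$

Call $h$ *admissible* if, for all heights near $h$, all slopes are at least some $\sigma>3$ in absolute value. For the zigzag map every $h>0$ is admissible. For $w_j=r^{-|j|}$ with $r\le1$, the smallest slope at $h=N+f$, $0<f\le1$, is $4f+4(r+\dots+r^N)+3r^{N+1}$. So every $h\ge2$ is admissible if $\frac12\le r\le1$, which includes the example of Ref. [3].

The *critical orbit* is $y_n=M^n(v)=M^{n+1}(c)$. We call $h$ a *Markov parameter* if this orbit is finite modulo 1.

Much has been learned since Ref. [3]. For the lifted map $ax+b$ there are exact formulas at all parameters [6,7], and logarithmically divergent difference quotients were found at special parameters [8,9]. Keller, Howard and Klages [9] proved that $D$ is Lipschitz up to a squared logarithm for general families. For first-order averages of unimodal maps, the increments at typical parameters obey limit theorems [10].

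These results do not locate the extrema. The usual rule associates maxima and minima with Markov parameters whose critical orbits are ballistic and localized, respectively [4,9]. It was noticed early that the rule need not give exact positions [4], although it was used to pinpoint extrema for discontinuous maps of slope 2 [11]. To our knowledge, no description valid at all extrema has been given. We prove the following.

**Theorem.** *Let $\mathcal E$ be the set of admissible $h$ at which $D-g$ has a local maximum or minimum, not necessarily strict, for some $C^2$ function $g$. For every $h\in\mathcal E$ there are a constant $C$ and an integer $q\geq 1$ with the following properties.*

*(a) The critical orbit is nonrecurrent: $\inf_n\operatorname{dist}(y_n,\mathcal C)>0$.*

*(b) For all $n$,*
$$\Big|\,|y_n|-\sqrt{2D(h)\,n}\,\Big|\le C .$$

*(c) For every $N\ge1$, the times $0,\dots,N$ split into at most $C\sqrt N$ intervals, each of length at most $C\sqrt N$. For each such interval $[n_1,n_2]$ there is $z\in\mathbb R$ with $M^q(z)=z$ and*
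$$|y_n-M^{n-n_1}(z)|\le3^{-(n_2-n)}\qquad(n_1\le n\le n_2).$$

*Moreover, $\mathcal E$ contains no Markov parameter and has Hausdorff dimension zero. For each $g$, the local maxima and the local minima of $D-g$ are both dense in the admissible heights.*

The choice $g=0$ gives the extrema of $D$. General $g$ also covers the extrema of $D$ divided by a smooth approximation, such as $h^2/6$. The Takagi function, with which these curves are often compared, behaves differently. Its local minima are the dyadic rationals [12], and the points at which its graph can be touched from above form a set of dimension $1/2$ [13].

Throughout the proof, $H$ is a compact interval of admissible heights with no integer in its interior. On $H$ the absolute slopes lie in some interval $[\sigma,S]$ with $\sigma>3$. Also $dm/dh=4w_*$ is constant, and $m/w_*$ is the absolute slope next to the turning points. Constants $C$ may depend on $H$, on a fixed height $h$, on $g$ and on an exponent $\varepsilon$, but never on time or on a comparison height $h'$.

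The sets $\mathcal C$ and $M^{-1}(\mathbb Z)$ cut the line into closed intervals, called *pieces*, which we label consistently over $H$. If the left endpoint of $H$ is an integer, the pieces next to $\mathcal C$ shrink to points there. A piece and its image each lie in a cell $[j,j+1]$. Every maximal interval of monotonicity, or *lap*, has an image longer than 1 and contains exactly one point $p\in\frac12\mathbb Z$. On a piece $P$ of that lap, Eq. (1) gives

$$x=\frac{M(x)}{s_P}+e_P,\qquad s_P=\frac m{u_P},\qquad e_P=p+\frac{u_P'}m,\qquad |x-p|<\frac13,\tag{2}$$

where $u_P$ and $u'_P=O(1+|p|)$ do not depend on $h$.

We first derive equations for $D$ that hold at every height. They involve two generalized Takagi functions, a tool introduced into this subject by Klages (see Ref. [11]). Put $\mu_n=\int_0^1(M^nx)^2dx-\frac13$ and

$$A(y)=\lim_{n\to\infty}\int_0^yM^nx\,dx,\qquad B(y)=\lim_{n\to\infty}\int_0^y\big[(M^nx)^2-\mu_n\big]\,dx .$$

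**Lemma 1.** *These limits exist, $D$ exists and is positive, and*

$$A(y)=\tfrac12y^2+T(y),\qquad B(y)=\tfrac13y^3+2yT(y)+U(y),\tag{3}$$

*where $T,U$ have period 1 and $T(0)=U(0)=U(\frac12)=0$. The functions $D,T,U$ are Hölder continuous with every exponent below 1, jointly in $h\in H$ and $y$. For $x,x'$ in a piece with slope $s$,*

$$\begin{aligned}A(x')-A(x)&=s^{-1}[A(Mx')-A(Mx)],\\ B(x')-B(x)&=s^{-1}[B(Mx')-B(Mx)]-2D(x'-x).\end{aligned}\tag{4}$$

*The functions $1,y,A,B$ are linearly independent on $[0,1]$.*

*Proof.* An interval containing at most one turning point is stretched by a factor of at least $3/2$. Any other interval contains a lap. Hence $M$ modulo 1 is topologically exact. It therefore has a unique invariant density $\rho$, which is mixing and of bounded variation [14]. This density is bounded away from zero on some interval, and so everywhere by exactness.

Let $L$ be the Frobenius–Perron operator on $(0,1)$. All pieces map onto cells, except possibly the four next to $c$ and $1-c$. Each of these adds one jump to $Lf$, of size at most $\sigma^{-1}$ times the one-sided value of $|f|$ at its turning point. Estimate these four values by the variation and the mean of $|f|$ on the four intervals cut out by $c,\frac12,1-c$. This gives

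$$\operatorname{var}Lf\le(2/\sigma)\operatorname{var}f+C\|f\|_1$$

uniformly on $H$. The inverse branches and their domains are Lipschitz in $h$, so $\|(L_h-L_{h'})f\|_1\le C|h-h'|\,\|f\|_{BV}$. For a compact family of mixing maps, these two inequalities imply

$$\Big\|L^nf-\rho\int f\Big\|_{BV}\le C\gamma^n\|f\|_{BV}\tag{5}$$

with uniform $C$ and $\gamma<1$. This is the Keller–Liverani theorem [15]; see also Lemma 2 of Ref. [9].

Let $\phi(x)=M(x)-x$. By symmetry $\int\phi\rho=0$. For an interval $I\subset[0,1]$ we have

$$X_n(I):=\int_I(M^{n+1}x-M^nx)\,dx=\int\phi\,L^n1_I,$$

$$\begin{aligned}Y_n(I)&:=\int_I\big[(M^{n+1}x)^2-(M^nx)^2\big]dx\\&=\int\phi^2L^n1_I+2\int\phi\,L^n(x1_I)+2\sum_{k<n}\int\phi\,L^{n-k}(\phi L^k1_I).\end{aligned}$$

By Eq. (5), $X_n(I)$ and $Y_n(I)-2D|I|$ are $O((n+1)\gamma^n)$, where

$$2D=\int\phi^2\rho+2\sum_{k\ge1}\int\phi\,L^k(\phi\rho).$$

This proves that $D,A,B$ exist and that $\mu_{n+1}-\mu_n\to2D$.

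Both $X_n(I)$ and $Y_n(I)$ are also $O((n+1)|I|)$. By telescoping $L_h^k-L_{h'}^k$, as in Ref. [9], they change by $O((n+1)^2|h-h'|)$ with the height. Cutting the series at $n\sim C\log(1/|I|)$ or $n\sim C\log(1/|h-h'|)$ gives the Hölder bounds.

The function $A$ is even and $B$ is odd. For integer $j$, the lift property gives

$$\begin{aligned}A(y+j)&=A(y)+jy+\tfrac12j^2,\\ B(y+j)&=B(y)+2jA(y)+j^2y+\tfrac13j^3 .\end{aligned}\tag{6}$$

This yields Eq. (3) with $U$ odd, so that $U(\frac12)=0$. Equation (4) follows by changing variables from $x$ to $Mx$.

For positivity, let $\chi=\rho^{-1}\sum_{k\ge1}L^k(\phi\rho)$, which is bounded, and put $\psi=\phi+\chi-\chi\circ M$. Then $L(\psi\rho)=0$, so the functions $\psi\circ M^k$ are orthogonal and $2D=\int\psi^2\rho$. If $D=0$, the displacements $M^nx-x$ are uniformly bounded almost everywhere, and by continuity everywhere. But for large $i$ the point

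$$\zeta=(m-w_1m^{-i})^{-1}\tag{7}$$

satisfies $M(\zeta)=1+\zeta m^{-i}$, and hence $M^{i+1}(\zeta)=\zeta+1$. Thus $D>0$.

Finally, suppose that $bB+\beta A+\alpha y$ is constant on $[0,1]$. Equation (4) on the piece $[0,1/m]$ gives $bD=0$, so $b=0$. If $\beta\ne0$, then $A$ has constant slope $\frac12$ on $[0,1]$ and $\frac32$ on $[1,2]$. This contradicts Eq. (4) on the next piece, which maps into $[1,2]$. Hence $\beta=\alpha=0$. ∎

By Eq. (3), the values of $A$ and $B$ on $\frac12\mathbb Z$ are explicit apart from the single number $\tau=T(\frac12)$. Summing Eq. (4) along a lap, from $p$ to $x\in P$, gives

$$A(x)=\frac{A(Mx)}{s_P}+a_P,\qquad B(x)=\frac{B(Mx)}{s_P}-2D(x-p)+b_P .\tag{8}$$

Here $a_P$ and $b_P$ are affine in each of $1/m$ and $\tau$, with coefficients $O(1+|p|^3)$ that do not depend on $h$. The derivative $\partial_\tau a_P$ is $0$ on increasing laps and $1+1/m$ on decreasing laps. Computing $A(c)$ and $B(c)$ from both adjacent laps, we find

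$$2\int_0^vw\,dA=(m+1)\left(\tfrac18+\tau\right),\qquad 2\int_0^vw\,dB=(m+1)\left(\tfrac1{24}+\tau\right)+mD .\tag{9}$$

The integrals are finite sums, since $w$ is a step function. At integer $h$ they involve only $A(j)=j^2/2$ and $B(j)=j^3/3$. Subtracting the two equations then gives $D=\sum_{j=1}^h2j^2/m_j$, the random walk formula of Refs. [1–3].

At other heights, Eq. (9) contains $A(v)$ and $B(v)$, which depend on the whole critical orbit. We therefore need to know how this orbit moves with $h$. The following comparison of parameter and space derivatives is of a standard type; see Ref. [16].

Given labels $P_0,\dots,P_{n-1}$, the *cylinder* $J$ is the set of $h\in H$ with $y_k\in P_k$ for all $k<n$. Write $s_k,p_k,e_k,a_k,b_k$ for the data of $P_k$, and put $\Lambda_k=s_0\cdots s_{k-1}$ with $\Lambda_0=1$.

**Lemma 2.** *The cylinder $J$ is an interval of length at most $C/|\Lambda_n|$. On $J$,*

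$$\frac{dy_n}{dm}=\frac{\Lambda_nQ_n}m,\qquad Q_n=\frac m{4w_*}+\sum_{k<n}\frac{y_k-p_k}{\Lambda_k}\in\left(\tfrac14,C\right),\tag{10}$$

*and $y_n$ moves strictly faster than the endpoints of the pieces. For $h,h'\in J$ and $k\le n$,*

$$C^{-1}|\Lambda_k|\,|h'-h|\le|y_k(h')-y_k(h)|\le C|\Lambda_k|\,|h'-h| .\tag{11}$$

*The constants depend only on $H$.*

*Proof.* Differentiating Eq. (2) gives $dy_{k+1}=s_k[dy_k+(y_k-p_k)\,dm/m]$, and $dy_0=dm/(4w_*)$. This proves the formula in Eq. (10). The first term of $Q_n$ exceeds $\frac34$, and the sum has absolute value less than $\frac13\cdot\frac32$.

Thus $|dy_n/dm|>3/(4m)$ for all $n\ge0$. The endpoints of the pieces have speed less than $1/(3m)$, by Eq. (2) and the formula for $c$. By induction, cylinders are intervals.

Since $y_n(J)$ lies in one cell, $|J|\le C3^{-n}$. Each $\Lambda_k$ is a constant multiple of $m^k$, so for $k\le n$ it varies by a bounded factor on $J$. The remaining claims follow. ∎

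Now fix $h\in H$ and a side of $h$ on which $H$ extends. By Lemma 2 there is a sequence $P_0,P_1,\dots$ such that, for each $n$, the cylinder of $P_0,\dots,P_{n-1}$ contains a one-sided neighborhood of $h$. Let $J_n$ be its part on the chosen side, with endpoints $h$ and $h_n$. For large $n$, the point $h_n$ is interior to $H$, so some $y_k(h_n)$ with $k<n$ is an endpoint of $P_k$. Therefore

$$y_n(h_n)\in\mathbb Z,\quad\text{or}\quad y_k(h_n)\in\mathcal C(h_n)\text{ for some }k<n.\tag{12}$$

From here on, quantities without a height argument refer to $h$. Let $Q=\lim Q_n\ge\frac14$. The next lemma describes the magnified graph of $D$ with exponential accuracy.

**Lemma 3.** *Let $g\in C^2$ and $\tilde D=D-g$. There are numbers $\alpha,\beta$, depending only on $h$, $g$ and the sequence $(P_k)$, with the following property. Put*

$$G_n(y)=B(y)+\beta A(y)+(\alpha-2Dn)\,y .\tag{13}$$

*For $0<\varepsilon\le\frac14$, $h'\in J_n$ and $y'=y_n(h')$,*

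$$\begin{aligned}\Lambda_n\,[\tilde D(h')-\tilde D(h)]&=\frac{G_n(y')-G_n(y_n)}{2Q}+O\big(2^{-n}|y'-y_n|^{1-\varepsilon}\big),\\ \Lambda_n\,(h'-h)&=\frac{m\,(y'-y_n)}{4w_*Q}+O\big(2^{-n}|y'-y_n|^{1-\varepsilon}\big).\end{aligned}\tag{14}$$

*Proof.* Let $\xi=(m,\tau,D)$. By Eq. (9), $(v,A(v),B(v))=V(\xi)$, where, up to a vector that is constant on $H$,

$$V(\xi)=\frac1{2w_*}\Big(\tfrac m2,\ (m+1)(\tfrac18+\tau),\ (m+1)(\tfrac1{24}+\tau)+mD\Big).$$

Regard $m,\tau,D$ as independent variables in a bounded box with $m\in m(H)$, and define

$$\Phi_n(\xi)=V(\xi)-\sum_{k<n}\Lambda_k^{-1}\Big(e_k,\ a_k,\ b_k+2D\,[p_k-(k+1)e_k]\Big).$$

Iterating Eq. (2) gives

$$\sum_{k<n}\frac{y_k}{\Lambda_k}=\frac{ny_n}{\Lambda_n}+\sum_{k<n}\frac{(k+1)e_k}{\Lambda_k}.\tag{15}$$

Together with Eqs. (2) and (8), this shows that at every height in $J_n$

$$\Phi_n(\xi)=\Lambda_n^{-1}\big(y_n,\ A(y_n),\ B(y_n)-2Dn\,y_n\big).\tag{16}$$

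Since $|p_k|\le C(k+1)$, the $k$th term of $\Phi_n$ and its first two derivatives are $O((k+1)^C/|\Lambda_k|)$. So the second derivatives of $\Phi_n$ are uniformly bounded. Its Jacobian at $\xi(h)$ converges to a matrix $\Gamma$, with error $O(n^C/|\Lambda_n|)$.

The matrix $\Gamma$ is lower triangular, with diagonal entries

$$\frac Qm,\qquad\Big(1+\frac1m\Big)\Big(\frac m{2w_*}-\sum_{k:\,s_k<0}\frac1{\Lambda_k}\Big),\qquad2Q .$$

The first entry follows from Eqs. (10) and (16), the second from the value of $\partial_\tau a_P$, and the third from Eq. (15). The second is positive because $m/(2w_*)>\frac32>\sum_k|\Lambda_k|^{-1}$. Thus $\Gamma$ is invertible.

Subtract Eq. (16) at $h$ from Eq. (16) at $h'$, and write $\Delta=|h'-h|\le C/|\Lambda_n|$. Lemma 1 gives $|\xi(h')-\xi(h)|\le C\Delta^{1-\varepsilon/2}$. By Taylor's formula, the left side is

$$\Gamma\,[\xi(h')-\xi(h)]+O\big(n^C|\Lambda_n|^{-1}\Delta^{1-\varepsilon}\big).$$

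On the right side, replace the numbers $\Lambda_n,D$ and the functions $A,B$ belonging to $h'$ by those belonging to $h$. By Lemma 1 this causes an error of the same size. By Eq. (11), $\Delta\le C3^{-n}|y'-y_n|$. Since $3^{3/4}>2$, we have $n^C\Delta^{1-\varepsilon}\le C2^{-n}|y'-y_n|^{1-\varepsilon}$.

Now multiply by $\Lambda_n\Gamma^{-1}$. The first row of $\Gamma^{-1}$ is $(m/Q,0,0)$, and its last row has the form $(\alpha,\beta,1)/(2Q)$. This proves Eq. (14) for $g=0$. In general $g(h')-g(h)=g'(h)(h'-h)+O(\Delta^2)$, which only changes $\alpha$. ∎

By Eq. (3), for $|y-y_n|\le1$,

$$G_n(y)-G_n(y_n)=(y_n^2-2Dn)(y-y_n)+O(1+|y_n|).\tag{17}$$

The slope of $D$ at scale $1/|\Lambda_n|$ thus compares the squared displacement of the critical orbit with that of the ensemble. At Markov parameters this produces divergences of the kind found for the map $ax+b$ in Refs. [8,9]. What matters here is that their sign is the same on both sides.

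**Lemma 4.** *At an admissible Markov parameter, $D'(h)=-\infty$ if $(y_n)$ is bounded, and $D'(h)=+\infty$ otherwise. Both kinds of parameter are dense.*

*Proof.* Fix either side of $h$, using two different intervals $H$ if $h$ is an integer. We claim that $|y_n(h_n)-y_n|$ is bounded away from zero. In the first case of Eq. (12), it is a nonzero distance from $y_n$ to an integer. In the second case, Eq. (11) shows that it is at least $C^{-1}$ times the distance from $y_k$ to the turning point concerned. That distance is nonzero, because $y_k$ moves faster than the turning point. The orbit is finite modulo 1, so the claim follows.

For $h'$ close to $h$, take the largest $n$ with $h'\in J_n$. Then $|h'-h|\ge|J_{n+1}|\ge1/(C|\Lambda_n|)$, so $|y'-y_n|\ge1/C$. Equations (14) and (17) give

$$\frac{D(h')-D(h)}{h'-h}=\frac{2w_*}m\,(y_n^2-2Dn)+O(1+|y_n|).$$

At a Markov parameter $|y_n|$ is either bounded or grows linearly. This proves the first assertion.

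Suppose next that no $y_n$ takes an integer value on some open interval of heights. Between consecutive points of $M^{-1}(\mathbb Z)$ there is at most one turning point. The interval is then covered by $2^n$ cylinders of length at most $C3^{-n}$, for every $n$, which is impossible.

So every open interval contains a height with $y_n=j\in\mathbb Z$ for all large $n$, and there $D'=-\infty$. At this height, $y_n(J_n)$ is a nondegenerate interval with endpoint $j$. For large $l$, the intermediate value theorem gives a height in $J_n$ at which $y_n=j\pm\zeta m^{-l}$, with $\zeta$ from Eq. (7). That height is a Markov parameter with an unbounded orbit. ∎

Lemma 4 shows that $\mathcal E$ contains no Markov parameter. It also gives the density statement of the Theorem. Indeed, every interval contains three successive points with derivatives $+\infty,-\infty,+\infty$. The continuous function $D-g$ has a local maximum between the first two and a local minimum between the last two.

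In particular, $D'=-\infty$ at every admissible integer or half-integer height. The same holds at the crisis point $h=(\sqrt{17}-3)/8$ of the zigzag map, where $y_1=\frac32$. This point was identified with the first strong local maximum in Ref. [5]. For the maps (1), such identifications can hold only at finite resolution.

What, then, does the critical orbit do at a true extremum? Fix $h\in\mathcal E$ and a corresponding $g$. Since $h$ is not a Markov parameter, its orbit avoids $\mathcal C\cup\mathbb Z$. We may take $h$ in the interior of $H$. Both sides then have the same sequence $(P_k)$, and so the same functions $G_n$.

Put $d_n=\operatorname{dist}(y_n,\mathcal C)>0$, and fix $0<\delta_0<\frac14$ smaller than the length of every piece. Let $\ell_n$ be the minimum of $\delta_0$ and the numbers $|y_n(h_n)-y_n|$ for those sides on which $y_n(h_n)\notin\mathbb Z$. The images of the two intervals $J_n$ under $h'\mapsto y_n(h')$ together cover

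$$I_n=\{y\text{ in the cell of }y_n:\ |y-y_n|\le\ell_n\}.$$

Let $\theta_n=\operatorname{sgn}\Lambda_n$ at a minimum and $\theta_n=-\operatorname{sgn}\Lambda_n$ at a maximum. For large $n$, Lemma 3 gives

$$\theta_n\,[G_n(y)-G_n(y_n)]\ge-C2^{-n}\ell_n^{1-\varepsilon}\qquad(y\in I_n).\tag{18}$$

So the critical orbit nearly solves an optimization problem at every step. The main difficulty is that close returns to $\mathcal C$ could make $I_n$ very short. To exclude this, we need to know that $G_n$ is nowhere too flat.

**Lemma 5.** *Suppose that the critical orbit avoids $\mathcal C$, and let $\varepsilon>0$. For $F=B+\beta'A+\alpha'y$ put $\|F\|=1+|\alpha'|+|\beta'|$. On every interval $I\subset[0,1]$,*

$$\operatorname{osc}_IF\ge C^{-1}|I|^{1+2\varepsilon}\|F\|,$$

*with $C$ independent of $I,\alpha',\beta'$.*

*Proof.* Iterate $I$ until a point of $M^{-1}(\mathbb Z)$ appears in its interior. Before that, the current interval contains at most one turning point. Whenever it does, cut there and keep the longer part. Lengths grow by a factor of at least $3/2$, so there are $O(1+\log(1/|I|))$ steps.

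Since the critical orbit avoids $\mathcal C$, for every $l$ there is $\eta>0$ such that a cut of an interval shorter than $\eta$ is followed by $l$ steps without a cut. Once the length exceeds $\eta$, only boundedly many steps remain. Taking $l$ large, we retain at least a fraction $C^{-1}|I|^\varepsilon$ of $I$.

When a point of $M^{-1}(\mathbb Z)$ appears, keep a fraction $\delta_0$ of the interval, adjacent to that point and inside one piece. Its image has an integer endpoint. The pieces next to an integer have slope $m$ and map onto cells. Hence a further fraction of at least $1/m$ is eventually mapped affinely onto a cell.

We have found $I'\subset I$ with $|I'|\ge C^{-1}|I|^{1+\varepsilon}$, which $M^k$ maps onto a cell $[j,j+1]$ through a single sequence of pieces. Here $k=O(1+\log(1/|I|))$ and $|j|\le C(k+1)$. By Eqs. (4) and (6), $\operatorname{osc}_{I'}F=|I'|\operatorname{osc}_{[0,1]}\tilde F$, where

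$$\tilde F=B+(\beta'+2j)A+(\alpha'+\beta'j+j^2-2Dk)\,y .$$

The linear independence in Lemma 1 gives $\operatorname{osc}_{[0,1]}\tilde F\ge C^{-1}\|\tilde F\|$. Also $\|F\|\le C(k+1)^2\|\tilde F\|$. The logarithmic factor is absorbed by $|I|^\varepsilon$. ∎

*Proof of (a).* We take $n$ large throughout.

*Step 1: a short interval $I_n$ comes from an earlier return.* Suppose that $\ell_n<\delta_0$, and let $h'=h_n$ be the endpoint that determines $\ell_n$. By Eq. (12), $d_k(h')=0$ for some $k<n$. Then $y_n(h')\in\mathbb Z\pm y_{n-k-1}(h')$, so $d_n(h')=d_{n-k-1}(h')$. By Eq. (11), $|d_i(h')-d_i|\le C3^{-(n-i)}\ell_n$ for $i\le n$. Consequently

$$d_k\le C3^{-(n-k)}\ell_n,\qquad d_{n-k-1}\le d_n+C\ell_n .\tag{19}$$

*Step 2: if $d_n\le\ell_n/4$, then $\ell_n\ge S^{-3n}$.* Suppose not, and take $h'$ and $k$ from Step 1. At $h'$, the points $0,\pm y_0,\dots,\pm y_k$ form a forward invariant set modulo 1 that contains the turning points. They cut the circle into at most $2n+1$ arcs, and the image of each arc is a union of arcs.

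The union of the successive images of an arc grows until it is invariant, and by exactness it is then the whole circle. So an arc and its first $2n+1$ images cover the circle, and every arc has length at least $S^{-2n-2}$.

Now $d_n(h')\le C\ell_n<S^{-2n-2}$, so $y_n(h')$ is a turning point. Between $h'$ and $h$, this turning point moves by $O(3^{-n}\ell_n)$, whereas $y_n$ moves by $\ell_n$. Hence $d_n>\ell_n/4$, a contradiction.

*Step 3: $d_n\ge C^{-1}\ell_n^{7/4}$.* We may assume that $d_n\le\ell_n/4$. Let $t$ be the turning point nearest to $y_n$, so that $I=[t-\ell_n/2,t+\ell_n/2]\subset I_n$.

For $|u|\le\delta_0$ we have $M(t+u)=M(t-u)$, with opposite slopes. By Eq. (4), $G_n(t+u)-G_n(t)$ is therefore an odd function of $u$. Applying Eq. (18) at both $t+u$ and $t-u$, we obtain

$$\operatorname{osc}_IG_n\le2|G_n(y_n)-G_n(t)|+C2^{-n}\ell_n^{1-\varepsilon}.$$

Translate the cell of $y_n$ to $[0,1]$. By Eq. (6), $G_n$ becomes a constant plus a function $F$ as in Lemma 5. Use that lemma on the left and Hölder continuity on the right, and divide by $\|F\|\ge1$. This gives

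$$\ell_n^{1+2\varepsilon}\le Cd_n^{1-\varepsilon}+C2^{-n}\ell_n^{1-\varepsilon}.$$

Choose $\varepsilon\le\frac15$ with $S^{9\varepsilon}<2$. By Step 2, the last term is $o(\ell_n^{1+2\varepsilon})$. Since $(1+2\varepsilon)/(1-\varepsilon)\le\frac74$, the claim follows.

*Step 4: conclusion.* Put $\lambda_n=\log(1/d_n)$ and $\lambda_n^*=\max_{i\le n}\lambda_i$, and suppose that these are unbounded. Consider a large record time $n$, meaning that $\lambda_n>\lambda_i$ for all $i<n$.

By Step 3, $\ell_n\le Cd_n^{4/7}<\delta_0$, so Eq. (19) applies. Since $d_n<d_k$, both $d_k$ and $d_{n-k-1}$ are at most $C\ell_n$. Hence

$$\lambda_n\le\tfrac74\min(\lambda_k,\lambda_{n-k-1})+C .\tag{20}$$

One of the two indices is at most $n/2$. Therefore $\lambda^*_n\le\frac74\lambda^*_{\lfloor n/2\rfloor}+C$ at large record times, and so at all times after increasing $C$. It follows that

$$\lambda_n^*\le C(n+1)^\nu,\qquad\nu=\log_2\tfrac74<1 .$$

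At a large record time, Eq. (20) now gives $\lambda_n\le C(n-k)^\nu$. On the other hand, Eq. (19) gives $\lambda_n>\lambda_k\ge(n-k)\log3-C$. Together these bound $n-k$, and hence $\lambda_n$. This is a contradiction. ∎

By (a) and Eq. (19), there is $0<\delta<1/(2m)$ such that $\ell_n\ge\delta$ for all large $n$.

*Proof of (b).* Call $n$ good if $\operatorname{dist}(y_n,\mathbb Z)\ge\delta$. At a large good time, use $y=y_n\pm\delta$ in Eqs. (17) and (18). This gives $|y_n^2-2Dn|\le C(1+|y_n|)$. Dividing by $|y_n|+\sqrt{2Dn}$ proves (b) at these times.

Within distance $\delta$ of an integer, the distance to that integer is multiplied by $m$ at each step, and it is never zero. So there are infinitely many good times. Strictly between consecutive good times $n_1<n_2$, the orbit stays near one integer. For $n_1<n<n_2$, the point $y_n$ is therefore at bounded distance from both $y_{n_1}$ and $y_{n_2}$. Since $\sqrt{2Dn}$ lies between $\sqrt{2Dn_1}$ and $\sqrt{2Dn_2}$, the bound extends to $n$. ∎

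In particular, if $1\le n<n'$ and $|y_{n'}-y_n|$ is at most a fixed constant, then

$$n'-n\le C\sqrt n .\tag{21}$$

Finally, we turn to the laminar phases. By Eq. (13), time enters the optimization problem only through the increasing tilt $2Dny$. The exchange argument familiar from convex optimization, in which two optimality inequalities are added, then forces the optimizer to move in one direction.

**Lemma 6.** *Let $n<n'$ be large. If $\theta_n=\theta_{n'}$, and $y_n,y_{n'}$ lie in the same cell at distance at most $\delta$, then $\theta_n(y_{n'}-y_n)>0$.*

*Proof.* Add Eq. (18) at time $n$, with $y=y_{n'}$, to Eq. (18) at time $n'$, with $y=y_n$. Since $G_n(y)-G_{n'}(y)=2D(n'-n)y$, we get

$$2D(n'-n)\,\theta_n(y_{n'}-y_n)\ge-C2^{-n}.$$

If the lemma fails, then $|y_{n'}-y_n|\le C2^{-n}$. Put $l=n'-n$, so that $l\le C\sqrt n$ by Eq. (21). As $M$ is $S$-Lipschitz, $|y_{n+i+l}-y_{n+i}|\le C2^{-n}S^i$ for all $i\ge0$.

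Let $k$ be maximal with $S^{kl}\le(3/2)^n$. Summing over $i=0,l,\dots,(k-1)l$ gives $|y_{n+kl}-y_n|\le1$ for large $n$. But $kl\ge n/C$, which contradicts Eq. (21). ∎

*Proof of (c).* Subdivide the pieces periodically into half-open boxes of length at most $\delta$, finitely many per cell. The *state* at time $n$ is the box containing $y_n$ together with the sign $\theta_n$. We discard finitely many initial times.

Call $n$ a *switch* if its state is visited for the first time, or if the next state differs from the one that followed the previous visit. By Lemma 6, $y_n$ is monotone along the visits to a given state. So is $y_{n+1}=M(y_n)$, which stays in one cell, while $\theta_{n+1}$ is determined by the state. Each state therefore produces a bounded number of switches. By (b), only $O(\sqrt N)$ states occur up to time $N$. Hence there are $O(\sqrt N)$ switches.

Within a run of consecutive times without a switch, equal states have equal successors. The sequence of states in the run is thus periodic as soon as one state repeats.

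Let $C$ be the constant in (b). Choose $q_0$ larger than the number of states whose boxes meet $\{y:\big||y|-R\big|\le C+1\}$, for every $R$. For large $n$, the quantity $\sqrt{2Dn}$ changes by less than 1 in $q_0$ steps. So some state repeats within $q_0$ steps.

Counting switches and transient times as blocks of length one, we have shown:

> $(*)$ The word $P_0\cdots P_N$ is a concatenation of at most $C\sqrt N$ blocks, each an initial segment of a periodic sequence of pieces with period at most $q_0$.

Jumps are bounded, so only finitely many periodic sequences occur here, up to integer translation. If such a sequence is the itinerary of a point $z$, then $z$ is unique by expansion, and so $M^q(z)=z$ with $q=q_0!$. Backward contraction along the block gives the estimate in (c). If the sequence is the itinerary of no point, compactness bounds the length of the block, and we split it into single times. For a single time we take $z$ to be a nearest integer.

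Within each resulting interval of times, the orbit has uniformly bounded diameter. By (b), the interval has length $O(\sqrt N)$. ∎

*Proof that $\mathcal E$ has dimension zero.* Let $\mathcal E_K$ be the set of $h\in\mathcal E\cap H$ for which $(*)$ holds for all $N\ge1$ with $C,q_0\le K$. Then $\mathcal E\cap H$ is the union of the sets $\mathcal E_K$ over the positive integers $K$.

Only $O(N)$ pieces can be reached by time $N$. A block is specified by its length, its period and at most $K$ pieces. So at most $\exp(O(\sqrt N\log N))$ words $P_0\cdots P_N$ occur in $\mathcal E_K$. By Lemma 2, each defines an interval of length at most $C3^{-N}$. Thus $\mathcal E_K$ has box dimension zero. Countably many intervals $H$ cover the admissible heights, and the Theorem is proved. ∎

In summary, the diffusion coefficient of the maps (1) has dense sets of local maxima and minima at admissible heights, which confirms the irregularity predicted in Ref. [3]. The critical orbits at these extrema are neither ballistic nor localized. Each follows the root mean square displacement of the ensemble with bounded error, by lingering near one periodic orbit after another. This intermittent behavior belongs to a single exceptional trajectory. The ensemble diffuses normally, in agreement with the distinction from Pomeau–Manneville intermittency drawn in Ref. [3]. Our proof uses the continuity of the map and the lower bound 3 on its slopes. We make no claim for discontinuous maps such as those of Refs. [4,11], and we leave open whether the set of local extrema of $D$ is countable.

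---

[1] H. Fujisaka and S. Grossmann, Z. Phys. B **48**, 261 (1982).

[2] S. Rajagopalan and M. Sabir, Phys. Rev. E **63**, 057201 (2001).

[3] R. Klages, Phys. Rev. E **66**, 018201 (2002).

[4] R. Klages and J. R. Dorfman, Phys. Rev. Lett. **74**, 387 (1995); Phys. Rev. E **59**, 5361 (1999).

[5] R. Klages and J. R. Dorfman, Phys. Rev. E **55**, R1247 (1997); preprint version arXiv:chao-dyn/9607003.

[6] J. Groeneveld and R. Klages, J. Stat. Phys. **109**, 821 (2002).

[7] G. Cristadoro, *Fractal diffusion coefficient from dynamical zeta functions*, arXiv:nlin/0509051.

[8] Z. Koza, *Fractal dimension of transport coefficients in a deterministic dynamical system*, arXiv:nlin/0405006.

[9] G. Keller, P. J. Howard and R. Klages, Nonlinearity **21**, 1719 (2008); arXiv:0801.2413.

[10] A. de Lima and D. Smania, arXiv:1503.01423; F. Contreras, arXiv:1604.03365.

[11] G. Knight and R. Klages, Nonlinearity **24**, 227 (2011); arXiv:1007.3393.

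[12] J.-P. Kahane, Enseign. Math. **5**, 53 (1959); see also J. C. Lagarias, arXiv:1112.4205.

[13] J. Ferrera and J. Gómez Gil, *Superdifferential of the Takagi function*, arXiv:1906.10192.

[14] F. Hofbauer and G. Keller, Math. Z. **180**, 119 (1982).

[15] G. Keller and C. Liverani, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) **28**, 141 (1999).

[16] D. Schnellmann, *Typical points for one-parameter families of piecewise expanding maps of the interval*, arXiv:0911.5411.
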